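\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{fact}{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\W}{\mathcal W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\zb}{{\bar z}}

\title[A short proof of the Lamm--Nguyen theorem]
{A short proof of the Lamm--Nguyen theorem\\ on branched Willmore spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lamm and Nguyen proved that a branched Willmore sphere in $\R^3$ with at most
three branch points is a M\"obius image of a complete branched minimal surface,
and that its energy is a multiple of $4\pi$. The difficult step is to show that
Bryant's quartic differential has at most double poles. Earlier proofs deduce
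this from the regularity theory of Willmore surfaces at singular points. We
prove it directly, from one Caccioppoli inequality and Fourier series on a
cylinder. Our proof of the theorem quotes no result about Willmore surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $S\subset\Sph^2$ be finite. A \emph{branched Willmore sphere} is a smooth
immersion $f:\Sph^2\setminus S\to\R^3$ with finite area and
$\int|A|^2d\mu<\infty$ that satisfies
\[
\Delta_gH+2H(H^2-K)=0\qquad\text{on }\Sph^2\setminus S .
\]
Here $g$ is the induced metric, $A$ the second fundamental form, and $H$ the
average of the principal curvatures. The energy is $\W(f)=\int H^2d\mu$. As in
\cite[Section 2]{LN}, we take $f$ to be conformally parametrised. No equation
is imposed at the points of $S$.

The multiplicity of a point is defined by the following standard fact, due to
Kuwert and Li \cite[Theorem 3.1 and its proof]{KL} after M\"uller and
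\v Sver\'ak \cite{MS}. It does not involve the Willmore equation and gives no
rate of decay for the curvature.

\begin{fact}
Let $f:\{0<|\zeta|<1\}\to\R^3$ be a smooth conformal immersion with finite area
and $\int|A|^2d\mu<\infty$. Then $f$ extends continuously to $0$, and there is
an integer $m\ge1$, the multiplicity, such that near $0$
\begin{gather}
g=|\zeta|^{2m-2}e^{2v}|d\zeta|^2,\qquad v\in L^\infty\cap W^{1,2},
\label{metric}\\
C^{-1}|\zeta|^m\le|f(\zeta)-f(0)|\le C|\zeta|^m. \label{dist}
\end{gather}
\end{fact}

So $f$ is continuous on $\Sph^2$, and $m(p)=1$ for $p\notin S$. The main
theorem of Lamm and Nguyen \cite[Theorem 1.1]{LN} says that if
$|D|:=\sum_{p\in S}m(p)\le3$, then $f$ is umbilic or a M\"obius transform of a
complete branched minimal surface, and $\W(f)\in4\pi\mathbb N$. Since
$\#S\le|D|$, it is contained in the following statement. The umbilic case is the
one in which the minimal surface is planar.

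\begin{theorem}\label{main}
Let $f$ be a branched Willmore sphere with $\#S\le3$. Then there is
$x_0\in\R^3$ such that $P=f^{-1}(x_0)$ is finite and nonempty, and
\[
\tilde f=\frac{f-x_0}{|f-x_0|^2}:\Sph^2\setminus P\to\R^3
\]
is a complete branched minimal immersion. Moreover
$\W(f)=4\pi\sum_{p\in P}m(p)$.
\end{theorem}

\subsection*{Previous proofs}
Bryant \cite{B} proved the case $S=\emptyset$ using a holomorphic quartic
differential $Q$. When $S\ne\emptyset$, the work lies in showing that $Q$ has at
most double poles.

Lamm and Nguyen start from pointwise bounds for $A$ and its derivatives at a
singular point, and from a logarithmic expansion of $H$. These combine results
of three papers of Kuwert and Sch\"atzle \cite{KS1,KS2,KS3}. They then estimate
the derivative of the Hopf differential using the Cauchy transform, $L^p$
theory and an expansion lemma for Poisson's equation, treating $m=1$ and
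$m\ge2$ separately.

The shortest derivation we know of is in the introduction of Martino \cite{M}.
It takes a few lines, but rests on two substantial theorems. One is the
$\varepsilon$-regularity theorem of Bernard, Laurain and Marque \cite{BLM}. The
other is the theorem of Bernard and Rivi\`ere \cite{BR}, obtained from
Rivi\`ere's conservation laws, that the Gauss map is in $W^{1,p}$ for all
$p<\infty$ at a branch point. Li and Yin \cite{LY} give another approach to
curvature decay, through a three-circle theorem.

Michelat and Rivi\`ere \cite{MR} and Martino \cite{M} treat any number of branch
points under extra hypotheses. In \cite{MR} the surface is a limit or bubble of
smooth Willmore immersions, and in \cite{M} the equation holds weakly across
$S$. Both hypotheses exclude the inverted catenoid, so these results do not
contain Theorem~\ref{main}.

\subsection*{What is new}
The contribution is a direct proof of the pole bound, given in
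Section~\ref{poles}. It rests on two observations.
\begin{itemize}
\item The Laurent coefficients of $Q$ are averages over annuli. After one
integration by parts they involve only first derivatives of the curvature, so
$L^2$ estimates suffice.
\item These averages are quadratic in the curvature. So it is enough that
$\int_{|\zeta|<r}|A|^2d\mu$ decays like some power of $r$ greater than $1$.
Such a rate follows from an elementary inequality for $\bar\partial$.
\end{itemize}
The argument is the same for every multiplicity. It uses no pointwise curvature
estimates, asymptotic expansions of the curvature, conservation laws, singular
integrals or blow-up. Apart from the Fact, which is needed to state the theorem
of \cite{LN}, we use only textbook material, such as Sobolev's inequality and
unique continuation for $\Delta y+cy=0$.

The overall strategy is that of \cite{B,LN}, and the remark that only the number
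of singular points matters appears in \cite{MR2}. Section~\ref{quartic} is
Bryant's argument in the form given by Eschenburg \cite{E}; we include it to
keep the proof complete. Step~1 of Section~\ref{poles} is a flat, lowest-order
version of the integral estimates in \cite{KS1}. The idea of first making $H$
decay, by reading the Willmore equation as a linear equation, comes from
\cite{KS2}. Decay along cylinders is also the viewpoint of \cite{LY}.

\section{Bryant's quartic differential}\label{quartic}

Let $z$ be a local holomorphic coordinate, $g=e^{2u}|dz|^2$, and let $n$ be the
unit normal. Inner products are extended complex bilinearly. Put
\[
\varphi=2f_{zz}\cdot n,\qquad \psi=e^{-2u}\varphi,\qquad
\kappa=\tfrac12e^{-2u}|\varphi|^2 .
\]
Then $H^2-K=|\psi|^2$ and $|A|^2=2H^2+2|\psi|^2$. The Codazzi and Willmore
equations read
\begin{equation}\label{CW}
\varphi_\zb=e^{2u}H_z,\qquad H_{z\zb}=-\kappa H .
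\end{equation}

Give $\R^3\times\R\times\R$ the Lorentz product
$\la(x,r,s),(x',r',s')\ra=x\cdot x'-rs'-sr'$, and set
\[
X=(f,1,\tfrac12|f|^2),\qquad N=(n,0,f\cdot n),\qquad X_\infty=(0,0,1).
\]
The only nonzero products among $X,X_z,X_\zb,N,X_\infty$ are
$\la X_z,X_\zb\ra=\frac12e^{2u}$, $\la N,N\ra=1$ and $\la X,X_\infty\ra=-1$.
The Gauss--Weingarten equations of $f$ give
\[
X_{zz}=2u_zX_z+\tfrac12\varphi N,\qquad
X_{z\zb}=\tfrac12e^{2u}(HN+X_\infty),\qquad
N_z=-HX_z-\psi X_\zb .
\]
The \emph{conformal Gauss map} is $Y=HX+N$. Differentiating, and using
\eqref{CW} for $Y_{z\zb}$, we get
\begin{gather*}
Y_z=H_zX-\psi X_\zb,\qquad Y_{z\zb}=-\kappa Y,\\
Y_{zz}=H_{zz}X+H_zX_z-\psi_zX_\zb-\tfrac12\varphi(HN+X_\infty).
\end{gather*}
In particular $\la Y,Y\ra=1$, $\la Y_z,Y_z\ra=0$ and $\la Y_z,Y_\zb\ra=\kappa$,
so $Y_{zz}$ is orthogonal to $Y$ and $Y_z$. Hence $Q=q\,dz^4$, where
\begin{equation}\label{q}
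q=\la Y_{zz},Y_{zz}\ra
=\varphi H_{zz}-\varphi_zH_z+2u_z\varphi H_z+\tfrac14\varphi^2H^2,
\end{equation}
does not depend on the coordinate. It is holomorphic on $\Sph^2\setminus S$,
because $q_\zb=-2\la(\kappa Y)_z,Y_{zz}\ra=0$.

\begin{lemma}[Bryant]\label{null}
If $Q\equiv0$, there is a constant null vector $\xi\ne0$ with
$\la Y,\xi\ra\equiv0$.
\end{lemma}

\begin{proof}
If $\varphi\equiv0$, then $H_z=0$ and $Y$ is constant. Take for $\xi$ any value
of $X$.

Otherwise, work on a disc where $\varphi\ne0$. There $Y$ and its first
derivatives span a spacelike $3$-space, whose orthogonal complement is a Lorentz
plane containing $X$. Let $Z$ be the null vector in this plane with
$\la X,Z\ra=1$. Since $Y_{zz}\perp Y,Y_z$ and $\la Y_{zz},X\ra=\varphi/2$, we can
write
\[
Y_{zz}=\gamma Y_z+\alpha X+\tfrac12\varphi Z .
\]
Then $0=q=\alpha\varphi$, so $\la Y_{zz},Z\ra=\alpha=0$. Differentiating the
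relations $Z\perp Y,Y_z,Y_\zb,Z$ now shows that $Z_z$ is orthogonal to the same
four vectors. They span $Z^\perp$, so $Z_z$ is a multiple of $Z$. As $Z$ is real,
it spans a constant line $\R\xi$.

The function $y=\la Y,\xi\ra$ solves $y_{z\zb}=-\kappa y$ on the connected
surface $\Sph^2\setminus S$ and vanishes on a disc. By unique continuation
\cite{C}, it vanishes identically.
\end{proof}

\section{The poles are at most double}\label{poles}

We work on the half-cylinder $z=t+i\theta$, with $t\ge0$ and
$\theta\in\R/2\pi\mathbb Z$. Gradients and integrals in this section refer to the
flat metric, and
\[
\|w\|_t^2=\int_0^{2\pi}|w(t,\theta)|^2\,d\theta .
\]

\begin{lemma}\label{fourier}
If $w$ is smooth and square integrable on the half-cylinder, then for
$t\ge T\ge0$
\[
\|w\|_t\le e^{T-t}\|w\|_T+2\int_T^\infty\min(1,e^{s-t})\,\|w_\zb\|_s\,ds .
\]
\end{lemma}

\begin{proof}
Let $F=2w_\zb=w_t+iw_\theta$. The Fourier coefficients in $\theta$ satisfy
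$w_j'-jw_j=F_j$. So for any $R\ge0$,
\[
w_j(t)=e^{j(t-R)}w_j(R)+\int_R^te^{j(t-s)}F_j(s)\,ds .
\]
For $j\le-1$ take $R=T$. By Parseval's identity and Minkowski's inequality, these
modes together have norm at most $e^{T-t}\|w\|_T+\int_T^te^{s-t}\|F\|_s\,ds$.
For $j\ge0$ take $R>t$. These modes together have norm at most
$\|w\|_R+\int_t^R\|F\|_s\,ds$. Let $R\to\infty$ along a sequence with
$\|w\|_R\to0$.
\end{proof}

\begin{proposition}\label{double}
At each point of $S$, the differential $Q$ has at most a double pole.
\end{proposition}

\begin{proof}
Choose a coordinate $\zeta$ centred at the point such that \eqref{metric} holds
for $0<|\zeta|\le1$, and put $\zeta=e^{-z}$. In the coordinate $z$ we have
$u=-mt+v$, with $v$ bounded and $\nabla v\in L^2$. Define
\[
a=e^{mz}\varphi,\qquad b=e^{-mz}H_z,\qquad h=e^{-mt}H,\qquad U=(a,h).
\]
These are functions on the half-cylinder because $m$ is an integer. We have
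$\kappa=\frac12e^{-2v}|a|^2$, so \eqref{CW} and the definitions give
\begin{equation}\label{system}
|a_\zb|\le C|b|,\qquad |b_\zb|\le C|a|^2|h|,\qquad
(h_t+mh)^2+h_\theta^2=4|b|^2 .
\end{equation}
Since $|A|^2d\mu=2(e^{2v}h^2+e^{-2v}|a|^2)\,dt\,d\theta$, the quantity
\[
E(T)=\int_{t>T}|U|^2
\]
is finite and tends to $0$ as $T\to\infty$. Constants $C$ may depend on $f$, but
not on $t$, $T$ or $R$.

\medskip\noindent
\emph{Step 1: a Caccioppoli inequality.} We claim that for large $T$
\begin{equation}\label{cacc}
\int_{t>T+1}\bigl(|\nabla U|^2+|b|^2+|U|^4\bigr)\le CE(T).
\end{equation}
Let $\eta(t)$ be a smooth cutoff supported in $[T,R+1]$ and equal to $1$ on
$[T+1,R]$, with $0\le\eta\le1$ and $|\eta'|\le2$. Write
\[
E=E(T),\qquad I=\int\eta^2\bigl(|\nabla U|^2+|b|^2\bigr),\qquad
J=\int\eta^2|U|^4 .
\]
Testing $\Delta H=-4\kappa H$ with $\eta^2e^{-2mt}H$ gives
\[
\int|\nabla(\eta h)|^2=\int(\eta'-m\eta)^2h^2+4\int\kappa\,\eta^2h^2\le C(E+J).
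\]
By the last relation in \eqref{system}, $\int\eta^2|b|^2\le C(E+J)$ as well.
Integration by parts and the first relation then give
\[
\int|\nabla(\eta a)|^2=4\int|(\eta a)_\zb|^2\le C(E+J).
\]
Thus $I\le C(E+J)$. On the other hand, Sobolev's inequality
$\|w\|_{L^2}\le C\|w\|_{W^{1,1}}$ on the cylinder, applied to $w=\eta|U|^2$,
gives
\[
J\le C\Bigl(E+\int\eta|U||\nabla U|\Bigr)^2\le CE(E+I).
\]
When $E$ is small, these two bounds imply $I+J\le CE$. Letting $R\to\infty$
proves \eqref{cacc}.

We record two consequences. First, $\frac d{dt}\|h\|_t^2$ is integrable, so
$\|h\|_t$ is bounded. Second, the function $V(t)=\max_\theta|a(t,\theta)|^2$ is
at most $C(\|a\|_t^2+\|a_\theta\|_t^2)$, so for large $T$
\begin{equation}\label{V}
\int_{T+1}^\infty V\,dt\le CE(T).
\end{equation}

\medskip\noindent
\emph{Step 2: decay.} We have $b\in L^2$ and $\|b_\zb\|_s\le CV(s)\|h\|_s$. So
Lemma~\ref{fourier} gives, for $t\ge T$,
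\[
\|b\|_t\le e^{T-t}\|b\|_T+\delta(T)\sup_{s\ge T}\|h\|_s,
\qquad\text{where }\ \delta(T)=C\int_T^\infty V\,dt\to0 .
\]
In particular $M(T)=\sup_{t\ge T}\max(\|h\|_t,\|b\|_t)$ is finite, and
\[
\|b\|_t\le\bigl(e^{T-t}+\delta(T)\bigr)M(T).
\]
Integrating $|h_t+mh|\le2|b|$ and using $m\ge1$, we obtain
\[
\|h\|_t\le e^{T-t}\|h\|_T+2\int_T^te^{s-t}\|b\|_s\,ds
\le\Bigl(\bigl(1+2(t-T)\bigr)e^{T-t}+2\delta(T)\Bigr)M(T).
\]
The function $(1+2x)e^{-x}$ decreases for $x\ge1$. Fix $L\ge1$ with
$(1+2L)e^{-L}<e^{-3L/4}$. The last two displays show that
$M(T+L)\le e^{-3L/4}M(T)$ for all large $T$. By iteration,
$M(T)\le Ce^{-3T/4}$.

It follows that $\|a_\zb\|_s\le Ce^{-3s/4}$. Lemma~\ref{fourier}, applied to $a$
with $T=0$, gives $\|a\|_t\le Ce^{-3t/4}$. Altogether,
\begin{equation}\label{decay}
M(T)^2+E(T)\le Ce^{-3T/2}.
\end{equation}

\medskip\noindent
\emph{Step 3: the Laurent coefficients.} We have $\varphi H_z=ab$,
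$\varphi_zH_z=(a_z-ma)b$ and $2u_z=2v_z-m$. So \eqref{q} becomes
\[
q=(ab)_z-2a_zb+(m+2v_z)ab+\tfrac14(\varphi H)^2,
\qquad\text{where }|\varphi H|=|ah| .
\]
Being holomorphic and periodic, $q$ has an expansion
$\sum_{k\in\mathbb Z}c_ke^{-kz}$. Fix $\chi\in C_c^\infty(1,2)$ with
$2\pi\int\chi=1$. Then $c_k=\iint\chi(t-T)e^{kz}q\,dt\,d\theta$ for every
$T\ge0$. Integrating the term $(ab)_z$ by parts gives
\[
|c_k|\le C_ke^{kT}\int_{t>T+1}
\bigl(|ab|+|a_zb|+|ah|^2+|v_zab|\bigr).
\]
For large $T$, the first three terms contribute at most $CE(T)$ to the integral,
by \eqref{cacc}. By \eqref{V}, the last contributes at most
\[
M(T)\int_{T+1}^\infty\|v_z\|_t\,V(t)^{1/2}\,dt
\le CM(T)\,\|\nabla v\|_{L^2}\,E(T)^{1/2}.
\]
So \eqref{decay} gives $|c_k|\le C_ke^{(k-3/2)T}$. Letting $T\to\infty$, we find
$c_k=0$ for all $k\le1$. Since $dz=-d\zeta/\zeta$,
\[
Q=\sum_{k\ge2}c_k\,\zeta^{k-4}\,d\zeta^4. \qedhere
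\]
\end{proof}

\section{Proof of Theorem \ref{main}}

A nonzero meromorphic quartic differential on $\Sph^2$ has degree $-8$, so it has
at least eight poles, counted with order. By Proposition~\ref{double}, $Q$ has
at most six. Hence $Q\equiv0$, and Lemma~\ref{null} provides a null vector
$\xi\ne0$ with $\la Y,\xi\ra\equiv0$.

\subsection*{The minimal surface}
Up to a scalar, $\xi$ is either $X_\infty$ or $(x_0,1,\frac12|x_0|^2)$ for some
$x_0\in\R^3$. In the first case $H=-\la Y,X_\infty\ra=0$. Then $f$ is bounded and
harmonic on $\Sph^2\setminus S$, hence constant, which is impossible. So we are
in the second case, where
$-2\la Y,\xi\ra=H|f-x_0|^2+2n\cdot(f-x_0)$. After a translation, $x_0=0$ and
\begin{equation}\label{min}
H|f|^2+2\,n\cdot f=0 .
\end{equation}

The set $P=f^{-1}(0)$ is closed, and it is discrete by \eqref{dist}, so it is
finite. Up to sign, the left side of \eqref{min} is the mean curvature of the
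inverted surface $\tilde f=f/|f|^2$. Thus $\tilde f$ is conformal and harmonic
outside $S\cup P$. It is bounded near each point of $S\setminus P$, so it is
harmonic there too. Hence $\tilde f$ is a branched minimal immersion of
$\Sph^2\setminus P$. It is not constant, so $P\ne\emptyset$. Since
$|\tilde f|\to\infty$ at $P$, it is proper, and therefore complete.

\subsection*{The energy}
Outside $S\cup P$, the equation $\Delta_gf=2Hn$ and \eqref{min} give
\begin{equation}\label{log}
\Delta_g\log|f|=\frac{2H\,n\cdot f}{|f|^2}+\frac{2(n\cdot f)^2}{|f|^4}
=-\frac12H^2 .
\end{equation}
In the cylinder coordinate at $p\in S\cup P$, put
$\ell_p(t)=\int_0^{2\pi}\log|f|\,d\theta$. By \eqref{log}, $\ell_p''$ is
integrable near $t=\infty$, so $\ell_p'(t)$ has a limit, which equals
$\lim\ell_p(t)/t$. This limit is $-2\pi m(p)$ if $p\in P$, by \eqref{dist}, and
it is $0$ otherwise. Integrating \eqref{log} over the complement of shrinking
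discs around $S\cup P$ gives
\[
-\frac12\W(f)=\sum_{p\in S\cup P}\ \lim_{t\to\infty}\ell_p'(t)
=-2\pi\sum_{p\in P}m(p).
\]
This proves Theorem~\ref{main}. \qed

\end{document}
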